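\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ae}[1]{\overline{\Gamma^*_{#1}}}
\newcommand{\sym}{\overline{\Psi^*_p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\textit{Proof:}}{\hfill$\Box$\par}

\begin{document}

\title{Partition-Symmetrical Entropy Functions:\\ Three Blocks Are Tame and Four Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a partition of a set of random variables into $t$ blocks. An entropy function is $p$-symmetrical if the entropy of a subset depends only on how many variables it takes from each block. Chen and Yeung found the few partitions for which Shannon-type inequalities characterize the closure $\sym$ of the set of these functions, and asked about the others. For fixed $t$ the region has only polynomially many coordinates, so one may hope that it is simpler than the general almost entropic region $\ae{k}$.

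We show that the situation changes sharply at four blocks. For $t\le 3$, Shannon-type inequalities characterize $\sym$ up to terms that depend on one block at a time. For $t=4$, the symmetrical problem contains the whole general problem: for every $k$, the cone $\ae{k}$ is a linear retract of a four-block region, and the retraction ignores single-block terms. Consequently, every linear information inequality is equivalent to an explicit four-block symmetrical inequality of polynomial size, and membership in four-block regions is undecidable.

The same dichotomy holds for three and four chains of nested random variables. We give applications to secret-sharing.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\N=\{1,\cdots,n\}$. The \emph{entropy function} of random variables $X_i$, $i\in\N$, assigns to each $A\subset\N$ the number $\h(A)=H(X_A)$. All random variables in this paper take finitely many values. The entropy functions form a region $\Gamma^*_n$ in the space $\mathcal{H}^0_n$ of set functions that vanish at $\emptyset$. Its closure $\ae{n}$ is a convex cone \cite{ZY97}, whose points are called \emph{almost entropic}. It lies in the cone $\Gamma_n$ of polymatroids, which is cut out by the Shannon-type inequalities.

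The two cones agree for $n\le3$ \cite{ZY97} and differ for $n\ge4$ \cite{ZY98}. For $n\geq4$ the cone $\ae{n}$ is not polyhedral \cite{M07}, and the entropy region was recently shown not to be semialgebraic \cite{RS26}. When $n$ is part of the input, membership in $\ae{n}$ is undecidable \cite{Y25}. It is therefore natural to look for structured families of entropy functions that can be understood.

Symmetry is the most common structure in applications. Given a partition $p=\{\N_1,\cdots,\N_t\}$ of $\N$, let $\fix_p\subset\mathcal H^0_n$ consist of the functions $\h$ for which $\h(A)$ depends only on $|A\cap\N_1|,\cdots,|A\cap\N_t|$. Put $\Psi^*_p=\Gamma^*_n\cap\fix_p$ and $\Psi_p=\Gamma_n\cap\fix_p$. For one block, Shannon-type inequalities suffice \cite{H78,P03}. Chen and Yeung \cite{CY16} proved that, for $n\ge4$, $\sym=\Psi_p$ exactly when $p$ has one block, or has two blocks one of which is a singleton. Other permutation groups were studied in \cite{ACW16,LLC24}, and the use of such regions in bipartite secret-sharing in \cite{CMP21}.

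Chen and Yeung proposed the study of the remaining regions $\sym$ as a step toward the general problem. Their theorem leaves open how large that step is. The counterexamples behind it all come from one four-element polymatroid. With $t$ fixed, $\fix_p$ has dimension $O(n^t)$ rather than $2^n-1$, and the question is whether this reduction brings a real simplification.

In this paper we answer the question for $t\ge4$, and we answer it for $t\le3$ up to single-block terms. Call a function \emph{separable} if it is a sum of functions each depending on only one of the numbers $|A\cap\N_b|$.
\begin{itemize}
\item For $t\le3$, every $p$-symmetrical polymatroid becomes almost entropic after an explicit separable function is added (Theorem \ref{thm:three}). This extends the identity $\ae{3}=\Gamma_3$ from three variables to three blocks of any sizes.
\item For $t=4$, and for every $k$, the cone $\ae{k}$ is both a linear section and a linear image of a region $\sym$ (Theorem \ref{thm:four}). Thus a characterization of the four-block regions would characterize the almost entropic region for every number of variables.
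\end{itemize}
The second statement is our main result. We do not characterize $\sym$ itself for two or three blocks.

Both results come from viewing a block as a chain of nested random variables. The closest earlier work concerns the linear counterpart of such chains, namely flags of subspaces. Eriksson and Linusson \cite{EL00} conjectured that every combinatorially consistent table of intersection dimensions of complete flags is realizable. This is true for three flags, by work of Shapiro, Shapiro and Vainshtein \cite{SSV97}. Billey and Vakil \cite{BV08} disproved it for four flags and showed that the realization spaces can then be arbitrarily singular. Our Lemma \ref{lem:flags} is a dual form of the three-flag result, for which we give a short proof.

The four-flag result does not carry over to entropy, since random variables have no intersections in general. We give a different construction, in which the few common informations that are needed can be extracted with the Ahlswede--K\"orner lemma, in the manner of \cite{MMRV02}. Working modulo separable functions is analogous to Chan's passage to balanced inequalities \cite{C03}.

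Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:form} states the results. Section \ref{sec:tools} treats flags and common information. The two theorems are proved in Sections \ref{sec:three} and \ref{sec:four}. Section \ref{sec:disc} discusses secret-sharing and open problems. The main notation is listed below.

\begin{center}
\begin{tabular}{lll}
\hline
$\ae{n}$, $\Gamma_n$ & almost entropic cone, polymatroidal cone & Section \ref{sec:intro}\\
$\sym$, $\Psi_p$ & their $p$-symmetrical parts & \\
$x=(x_1,\cdots,x_t)$ & profile of a subset & Section \ref{sec:prelim}\\
$D_p$ & space of separable functions & \\
$\LL$, $\RR$ & embedding and retraction & Section \ref{sec:form}\\
$\K$, $U_z$, $M$ & $\{1,\cdots,k\}$, a list of its subsets, length of the list & Section \ref{sec:four}\\
$\g^+(J)$ & $\sum_{j\in J}\g(\{j\})$ & \\
$\xi_z$, $\varepsilon$ & readout and error functionals & \\
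\hline
\end{tabular}
\end{center}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Symmetrical and separable functions}

Let $n_b=|\N_b|$. We write $p=[n_1,\cdots,n_t]$. The \emph{profile} of $A\subset\N$ is the vector $x$ with $x_b=|A\cap\N_b|$, and for $\h\in\fix_p$ we write $\h(x)$ for $\h(A)$. We order each block once and for all. The \emph{initial set} of profile $x$ consists of the first $x_b$ elements of $\N_b$, for each $b$. Initial sets are closed under union and intersection. Hence every $\h\in\Psi_p$ is a nondecreasing submodular function on the grid $\prod_b\{0,\cdots,n_b\}$.

For any set function $\h$, the expression
\[
I(A;B|C)=\h(A\cup C)+\h(B\cup C)-\h(C)-\h(A\cup B\cup C)
\]
is a linear functional of $\h$. We call it \emph{cross-block} if no block meets both $A$ and $B$.

\begin{definition}
A function $\h\in\fix_p$ is \emph{separable} if $\h(x)=\sum_b\phi_b(x_b)$ for some real functions $\phi_b$. The separable functions form a subspace $D_p$.
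\end{definition}

Every cross-block functional vanishes on $D_p$. Conversely, the cross-block Shannon-type inequalities are all that remain when $D_p$ is added to $\Psi_p$:
\begin{equation}
\label{eq:cross}
\Psi_p+D_p=\{\h\in\fix_p:\ I(\{i\};\{j\}|C)\ge0\ \text{ for all $C$ and all $i,j$ in different blocks}\}.
\end{equation}
Indeed, the separable function $\sum_b(2n_bx_b-x_b^2)$ satisfies all the other elemental inequalities strictly, so a large multiple of it repairs any violation of them.

\begin{proposition}[\cite{CY16}]
\label{prop:closure}
$\sym=\ae{n}\cap\fix_p$. In particular, $\sym$ is a closed convex cone.
\end{proposition}

We also use that $A\mapsto H(X_A|Z)$ is almost entropic for any random variable $Z$, being a convex combination of entropy functions.

\subsection{Ramp sharing}

We recall the polynomial scheme of \cite{S79,BM84}. Let $0\le y'<y\le n_b$, let $q>n_b$ be a prime power, and let $\sigma$ be a random vector in $\F_q^d$, where $y-y'$ divides $d$. Form a polynomial of degree less than $y$ with coefficients in $\F_q^{d/(y-y')}$. Its $y'$ lowest coefficients are fresh and uniform, and the others are the pieces of $\sigma$. Give the elements of $\N_b$ its values at distinct points. We call $\sigma$ an \emph{item}, \emph{shared in block $b$ between the levels $y'$ and $y$}. When $y'=y-1$, we say that it is shared \emph{at level $y$}.

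Any $x_b\le y'$ of these values are uniform and independent of everything but the fresh coefficients. Any $x_b\ge y$ of them are equivalent to $\sigma$ together with the fresh coefficients. This gives the following formula.

\begin{lemma}
\label{lem:ramp}
Share several jointly distributed items, with independent fresh randomness, and let $X_i$ be the collection of values given to $i\in\N$. Let $A$ have profile $x$, and suppose that no item has $y'<x_b<y$. Then
\[
H(X_A)=H(\text{the items with } y\le x_b)+\sum_{\text{items}}\frac{\min\{x_b,y'\}}{y-y'}\,d\log q ,
\]
where $b,y',y,d$ are the parameters of the item in question.
\end{lemma}

\subsection{The Ahlswede--K\"orner lemma}

A superscript $m$ denotes $m$ i.i.d.\ copies. We use the following form of the lemma; see \cite{MMRV02} and \cite{K13}.

\begin{lemma}[Ahlswede--K\"orner]
\label{lem:AK}
Let $A,B,W$ be jointly distributed. There are functions $S=S^{(m)}$ of $(A^m,B^m)$ such that
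\[
H(T^m|S)=mH(T|W)+o(m)\qquad\text{for } T=A,\ T=B \text{ and } T=(A,B).
\]
\end{lemma}

We also need the Shannon-type inequality
\begin{equation}
\label{eq:star}
H(S|Z)\le H(S|A)+H(S|B)+I(A;B|Z).
\end{equation}
It follows from $H(S|Z)\le H(S|A)+I(S;A|Z)$ and $I(S;A|Z)\le I(B;A|Z)+H(S|B)$.

\section{Problem Formulation}
\label{sec:form}

We ask what $\sym$ can look like when the number of blocks is fixed and their sizes are arbitrary.

\begin{theorem}
\label{thm:three}
For a partition $p$ with $t$ blocks,
\[
\sym+D_p=\Psi_p+D_p
\]
if and only if $t\le3$.
\end{theorem}

So for $t\le3$, every valid inequality that vanishes on $D_p$ is of Shannon type. In particular, this applies to every inequality among cross-block conditional mutual informations. The separable correction is explicit, and it is small when the subset sizes under consideration are far apart.

\begin{corollary}
\label{cor:lacunary}
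Let $t\le3$ and $\Lambda>1$. In each block choose a set of positive sizes, any two of which differ by a factor of at least $\Lambda$. For every $\h\in\Psi_p$ there is $\h'\in\sym$ such that
\[
0\le\h'(x)-\h(x)\le\frac{3\,\h(\N)}{\Lambda-1}
\]
whenever each $x_b$ is zero or a chosen size.
\end{corollary}

With one more block, the general problem reappears in full.

\begin{theorem}
\label{thm:four}
Let $k\ge1$ and $M=k+2^k-1$. Suppose that $p$ has four blocks of sizes at least $k+1$, $k+1$, $M$ and $M$. There are explicit linear maps
\[
\LL:\mathcal H^0_k\to\fix_p,\qquad \RR:\fix_p\to\mathcal H^0_k,
\]
with integer coefficients, such that $\RR\circ\LL$ is the identity, $\RR$ vanishes on $D_p$, and
\[
\LL(\ae{k})\subset\sym,\qquad \RR(\sym)\subset\ae{k}.
\]
Consequently $\RR(\sym)=\ae{k}$, and for every $\g\in\mathcal H^0_k$,
\[
\g\in\ae{k}\iff\LL(\g)\in\sym\iff\LL(\g)\in\sym+D_p .
\]
\end{theorem}

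The number four is optimal for maps that vanish on $D_p$. By Theorem \ref{thm:three}, for $t\le3$ such a map sends $\sym$ to a polyhedral cone, and $\ae{4}$ is not polyhedral \cite{M07}.

For a single inequality, much smaller blocks suffice.

\begin{corollary}
\label{cor:ineq}
Given a rational linear inequality with $r\ge1$ entropy terms in $k$ random variables, one can compute in polynomial time a linear inequality on $\fix_p$, where $p=[k+1,k+1,k+r,k+r]$, with the following property. The first inequality holds for all random variables if and only if the second holds on $\Psi^*_p$.
\end{corollary}

Yashfe \cite{Y25} proved that no algorithm, given $k$ and an integer vector $\g\in\mathcal H^0_k$, decides whether $\g\in\ae{k}$. Applying $\LL$ gives the following.

\begin{corollary}
\label{cor:undec}
No algorithm, given a partition $p$ with four blocks and an integer vector $\h\in\fix_p$, decides whether $\h\in\sym$. The same is true for $\sym+D_p$.
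\end{corollary}

For three blocks, by contrast, membership in $\sym+D_p$ is decided by the polynomially many distinct inequalities in \eqref{eq:cross}.

\section{Flags and Common Information}
\label{sec:tools}

\subsection{Three flags}

A \emph{flag} is a chain of subspaces $0=F_0\subset F_1\subset\cdots$, with repetitions allowed. Recall that two flags ending in the whole space have a common adapted basis, that is, a basis containing a basis of every member of either flag.

\begin{lemma}
\label{lem:flags}
Let $f$ be an integer-valued, nondecreasing, submodular function on $\prod_{b=1}^3\{0,\cdots,n_b\}$ with $f(0)=0$. Over any field there are three flags $(F_i),(G_j),(E_l)$ in one vector space such that
\[
\dim(F_i+G_j+E_l)=f(i,j,l)\qquad\text{for all } i,j,l.
\]
\end{lemma}

\begin{proof}
Let $N=f(n_1,n_2,n_3)$. Extend $f$ by the value $N$ to $i=n_1+1$ and to $j=n_2+1$. It remains nondecreasing and submodular. For a function $\phi(i,j)$, and for $i\le n_1$ and $j\le n_2$, put
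\[
\mu_\phi(i,j)=\phi(i+1,j)+\phi(i,j+1)-\phi(i,j)-\phi(i+1,j+1).
\]

We begin with $\phi=f(\cdot,\cdot,0)$. Take a vector space $V$ with a basis in which $\mu_\phi(i,j)\ge0$ vectors carry the label $(i,j)$. Let $F_{i'}$ be spanned by the basis vectors with $i<i'$, and $G_{j'}$ by those with $j<j'$. The codimension of $F_{i'}+G_{j'}$ is
\[
\sum_{i\ge i',\ j\ge j'}\mu_\phi(i,j)=N-\phi(i',j').
\]
So $\dim V=N$ and $\dim(F_i+G_j)=\phi(i,j)$.

Say that a subspace $E\subset V$ \emph{realizes} $\phi$ if $\dim(F_i+G_j+E)=\phi(i,j)$ for all $i,j$. Suppose that $E$ realizes $\phi$, that $\phi'$ is submodular, and that $\phi'-\phi$ is the indicator function of a down-set $\mathcal D\subset\{0,\cdots,n_1\}\times\{0,\cdots,n_2\}$. We claim that some $E'\supset E$ realizes $\phi'$.

Choose a common adapted basis for the images $\bar F,\bar G$ of the two flags in $V/E$. Label a basis vector $(i,j)$ if it first appears in $\bar F_{i+1}$ and in $\bar G_{j+1}$. Exactly $\mu_\phi(i,j)$ vectors have this label. Such a vector lies outside $\bar F_{i'}+\bar G_{j'}$ exactly when $(i',j')\le(i,j)$. If $(i,j)$ is a maximal element of $\mathcal D$, then
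\[
\mu_\phi(i,j)=\mu_{\phi'}(i,j)+1\ge1 .
\]
Hence we can pick one basis vector for each maximal element of $\mathcal D$. Their sum lies outside $\bar F_{i'}+\bar G_{j'}$ exactly when $(i',j')\in\mathcal D$. Adjoining a lift of this sum to $E$ proves the claim.

It remains to pass from $f(\cdot,\cdot,l)$ to $f(\cdot,\cdot,l+1)$ by such steps. For $\nu=0,1,\cdots$ let
\[
\phi_\nu=\min\{f(\cdot,\cdot,l)+\nu,\ f(\cdot,\cdot,l+1)\}.
\]
The difference $\delta=f(\cdot,\cdot,l+1)-f(\cdot,\cdot,l)$ is nonincreasing, and it vanishes when $i=n_1+1$ or $j=n_2+1$. Thus $\phi_\nu-\phi_{\nu-1}$ is the indicator function of the down-set $\{\delta\ge\nu\}$.

Each $\phi_\nu$ is submodular. For two points $a,a'$ at which the minimum is attained by the same term, this is clear. Otherwise it follows from
\[
f(a,l+1)+f(a',l)\ge f(a\vee a',l+1)+f(a\wedge a',l).
\]
Starting from $E_0=0$ and applying the claim repeatedly produces the third flag.
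\end{proof}

\subsection{Extracting common information}

The next lemma is a known consequence of Lemma \ref{lem:AK} (cf.\ \cite{MMRV02}). We need it with its linear error term.

\begin{lemma}
\label{lem:common}
Let $A,B,W$ be jointly distributed, and put
\[
\gamma=I(A,B;W),\qquad \tau=I(A;B|W)+I(A;W|B)+I(B;W|A).
\]
There are functions $S$ of $(A^m,B^m)$ with $H(S)=m\gamma+o(m)$ such that each of $H(S|A^m)$, $H(S|B^m)$ and $H(S|W^m)$ is at most $m\tau+o(m)$.
\end{lemma}

\begin{proof}
Take $S$ from Lemma \ref{lem:AK}. Up to $o(m)$, we have $H(S)=I(S;A^m,B^m)=m\gamma$ and
\[
H(S|A^m)=m\gamma-mI(A;W)=mI(B;W|A).
\]
Similarly $H(S|B^m)=mI(A;W|B)$. The third bound follows from \eqref{eq:star} with $Z=W^m$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}
\label{sec:three}

\subsection{Proof of the ``if'' part}

We prove a more precise statement. Let $e_b$ be the $b$-th unit vector.

\begin{proposition}
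\label{prop:three}
Let $t\le3$ and $\h\in\Psi_p$. In each block choose levels $0=y_{b,0}<y_{b,1}<\cdots\le n_b$, and put $\Delta_{b,j}=\h(y_{b,j}e_b)-\h(y_{b,j-1}e_b)$. There is $\h'\in\sym$ such that
\begin{equation}
\label{eq:junk}
\h'(x)=\h(x)+\sum_b\sum_{j\ge1}\frac{\min\{x_b,y_{b,j-1}\}}{y_{b,j}-y_{b,j-1}}\,\Delta_{b,j}
\end{equation}
whenever each $x_b$ is one of the levels of block $b$.
\end{proposition}

\begin{proof}
The cone $\Psi_p$ is generated by finitely many integer vectors, the right side of \eqref{eq:junk} is linear in $\h$, and $\sym$ is a convex cone. So we may assume that $\h$ is integer-valued and, after scaling, that $y_{b,j}-y_{b,j-1}$ divides $\Delta_{b,j}$.

Fix a prime power $q>n$. By Lemma \ref{lem:flags}, there are flags $(F^b_y)_y$ over $\F_q$, one for each block, with $\dim\sum_bF^b_{x_b}=\h(x)$. If $t<3$, take the missing $n_b$ to be zero.

Let $\omega$ be a uniformly random linear functional on the ambient space. For each $b$ and $j$, choose a basis of a complement of $F^b_{y_{b,j-1}}$ in $F^b_{y_{b,j}}$. The values of $\omega$ on this basis form an item in $\F_q^{\Delta_{b,j}}$. Share it in block $b$ between the levels $y_{b,j-1}$ and $y_{b,j}$.

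Suppose that each $x_b$ is a level. The items with $y_{b,j}\le x_b$ are then equivalent to the restriction of $\omega$ to $\sum_bF^b_{x_b}$. By Lemma \ref{lem:ramp}, every subset of profile $x$ has entropy $\log q$ times the right side of \eqref{eq:junk}.

Divide this entropy function by $\log q$, and average it over all permutations that preserve the blocks. The values just computed do not change, and the result lies in $\sym$ by Proposition \ref{prop:closure}.
\end{proof}

Take $y_{b,j}=j$ for $0\le j\le n_b$. Then \eqref{eq:junk} holds for every $x$, and $\h'-\h$ is separable. Hence $\Psi_p\subset\sym+D_p$. Since $\sym\subset\Psi_p$, this proves the ``if'' part.

For Corollary \ref{cor:lacunary}, use the chosen sizes as levels. Each fraction in \eqref{eq:junk} is at most $1/(\Lambda-1)$, and $\sum_j\Delta_{b,j}\le\h(\N)$ for each $b$.

\subsection{Proof of the ``only if'' part}

Let $t\ge4$. The Zhang--Yeung inequality \cite{ZY98}, applied to four entire blocks, reads
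\[
I(\N_1;\N_2)\le 2I(\N_1;\N_2|\N_3)+I(\N_1;\N_2|\N_4)+I(\N_3;\N_4)+I(\N_1;\N_3|\N_2)+I(\N_2;\N_3|\N_1).
\]
All its terms are cross-block, so it holds on $\sym+D_p$.

Let $\mathbf v$ be the polymatroid on $\{1,2,3,4\}$ with value $2$ on singletons, $3$ on pairs other than $\{3,4\}$, and $4$ on all other nonempty sets. Then $\h(x)=\mathbf v(\{b\le4:x_b\ge1\})$ belongs to $\Psi_p$. For this $\h$, the left side is $1$ and the right side is $0$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:four}}
\label{sec:four}

We first describe the idea. The given variables $Y_1,\cdots,Y_k$ are hidden behind independent uniform variables $s_1,\cdots,s_k$. Block 1 reveals the $s_i$ in increasing order, and block 2 reveals them in decreasing order. Blocks 3 and 4 together act as a selector, in which each of a list of incomparable profiles reveals one prescribed subfamily of the $s_i$.

Each $s_i$ is then the common information of three subsets, so it can be recovered from \emph{any} distribution with the same entropies. Finally, the difference $s-Y$ is split among three blocks. It is invisible during the recovery, but conditioning on it turns the $s_i$ back into the $Y_i$.

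Let $\K=\{1,\cdots,k\}$. Fix $r\ge1$ and put $M=k+r$. Let $U_1,\cdots,U_M$ be nonempty subsets of $\K$ with
\[
U_z=\{z\}\qquad\text{for } z\le k .
\]
The sets $U_{k+1},\cdots,U_M$ are those whose entropies we wish to read. Assume that $n_1,n_2\ge k+1$ and $n_3,n_4\ge M$. Any further blocks play no role and carry constant random variables. For $\g\in\mathcal H^0_k$ put $\g^+(J)=\sum_{j\in J}\g(\{j\})$.

\subsection{The embedding}

Fix a prime power $q>n$, and suppose first that each $Y_i$ takes values in $\mathbb G_i=\F_q^{d_i}$. Write $\mathbb G_T=\prod_{i\in T}\mathbb G_i$ and $Y=(Y_i)_{i\in\K}$. Let $s=(s_i)_{i\in\K}$, $u$ and $v$ be uniform on $\mathbb G_\K$, and let $\pi_z$ be uniform on $\mathbb G_{U_z}$. All of these are mutually independent and independent of $Y$. Put
\[
w=s-Y-u-v .
\]
Share the following items, where $1\le i\le k$ and $1\le z\le M$. The last column gives the set $T$ for which the item takes values in $\mathbb G_T$.
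\begin{center}
\begin{tabular}{cccc}
\hline
item & block $b$ & level $y$ & $T$\\
\hline
$u$ & 1 & $1$ & $\K$\\
$s_i$ & 1 & $i+1$ & $\{i\}$\\
$v$ & 2 & $1$ & $\K$\\
$s_i$ & 2 & $k+2-i$ & $\{i\}$\\
$w$ & 3 & $k+1$ & $\K$\\
$\pi_z$ & 3 & $z$ & $U_z$\\
$\pi_z+s_{U_z}$ & 4 & $M+1-z$ & $U_z$\\
\hline
\end{tabular}
\end{center}

A subset of profile $x$ learns $s_i$ for all $i$ in
\[
J(x)=\{i\in\K: i<x_1\}\ \cup\ \{i\in\K: i\ge k+2-x_2\}\ \cup\bigcup_{z:\ M+1-x_4\le z\le x_3}U_z .
\]
The number of the items $u,v,w$ that it learns is
\[
c(x)=\mathbf 1[x_1\ge1]+\mathbf 1[x_2\ge1]+\mathbf 1[x_3\ge k+1].
\]
Define
\[
\Phi_\g(x)=\begin{cases}\g^+(J(x)),& c(x)\le2,\\ \g(J(x)),& c(x)=3,\end{cases}
\]
and
\begin{equation}
\label{eq:L}
\LL(\g)(x)=\Phi_\g(x)+\sum_{z:\ z\le x_3\text{ or }z\ge M+1-x_4}\g^+(U_z)
+c(x)\,\g^+(\K)+\sum_{\text{items}}\min\{x_b,y-1\}\,\g^+(T).
\end{equation}
This is linear in $\g$, with integer coefficients.

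\begin{lemma}
\label{lem:forward}
$\LL(\ae{k})\subset\sym$.
\end{lemma}

\begin{proof}
Let $\ell(T)=\log|\mathbb G_T|$. We compute the joint entropy of the items available at profile $x$.

For each $z$ such that $\pi_z$ or $\pi_z+s_{U_z}$ is available, choose one of the two that is available. The chosen variables are uniform, mutually independent, and jointly independent of $(Y,s,u,v)$. Each contributes $\ell(U_z)$. Given them, the available items are equivalent to $s_{J(x)}$ together with $c(x)$ of the variables $u,v,w$.

Any two of $u,v,w$ are jointly uniform and independent of $(Y,s)$. So if $c(x)\le2$, the remaining entropy is $c(x)\ell(\K)+\ell(J(x))$.

If $c(x)=3$, the remaining variables are equivalent to $(u,v,s-Y,Y_{J(x)})$. The triple $(u,v,s-Y)$ is uniform and independent of $Y$, so their entropy is $3\ell(\K)+H(Y_{J(x)})$.

By Lemma \ref{lem:ramp}, the shares therefore have a $p$-symmetrical entropy function. It is given by \eqref{eq:L}, with $\g^+$ replaced by $\ell$ and with $\g$ the entropy function of $Y$.

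Now let $\g$ be the entropy function of arbitrary $Y_1,\cdots,Y_k$. By the source coding theorem, there are functions $\hat Y_i$ of $Y_i^m$ with values in $\F_q^{d_i}$ such that
\[
d_i\log q=mH(Y_i)+o(m),\qquad H(Y_i^m|\hat Y_i)=o(m).
\]
Apply the construction to the $\hat Y_i$, divide by $m$, and let $m\to\infty$. This gives $\LL(\g)\in\sym$. The lemma follows by continuity.
\end{proof}

\subsection{The readout functionals}

We use the following initial sets. Only the first four coordinates of each profile are shown.
\begin{center}
\begin{tabular}{llll}
\hline
set & profile & range & $J$\\
\hline
$A_i$ & $(i+1,0,0,0)$ & $0\le i\le k$ & $\{1,\cdots,i\}$\\
$B_i$ & $(0,k+2-i,0,0)$ & $1\le i\le k+1$ & $\{i,\cdots,k\}$\\
$W_z$ & $(0,0,z,M+1-z)$ & $1\le z\le M$ & $U_z$\\
$C$ & $(0,0,k+1,0)$ & & $\emptyset$\\
$Z=A_0\cup B_{k+1}\cup C$ & $(1,1,k+1,0)$ & & $\emptyset$\\
$\PP=A_k\cup B_1$ & $(k+1,k+1,0,0)$ & & $\K$\\
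$\QQ=W_1\cup W_M$ & $(0,0,M,M)$ & & $\K$\\
\hline
\end{tabular}
\end{center}
The $A_i$ increase and the $B_i$ decrease with $i$. Every $W_z$ lies in $\QQ$, and $C\subset W_z$ for $z>k$.

Define the linear functionals
\begin{align*}
\gamma_i&=I(A_i\cup B_i;W_i),\qquad \gamma_U=\sum_{i\in U}\gamma_i,\\
\tau&=\sum_{i=1}^k\big[I(A_i;B_i|W_i)+I(A_i;W_i|B_i)+I(B_i;W_i|A_i)\big],\\
\theta&=\sum_{i=1}^{k-1}I(A_i;B_{i+1})+k\tau .
\end{align*}
For $k<z\le M$, define
\begin{align*}
\kappa_z&=\sum_{i\in U_z}\big[I(A_i;\QQ|W_z)+I(B_i;\QQ|W_z)+I(A_k;W_z)-\gamma_\K+\theta+5\tau\big],\\
\lambda_z&=I(\PP;W_z|C)+I(A_k;C)-\gamma_{U_z}+\theta+\tau+\kappa_z,\\
\xi_z&=I(\PP;W_z|Z).
\end{align*}
Finally, let $\varepsilon=\sum_{z>k}(\kappa_z+\lambda_z)$. All these functionals are combinations of cross-block functionals, so they vanish on $D_p$.

\begin{lemma}
\label{lem:values}
For every $\g\in\mathcal H^0_k$, we have $\varepsilon(\LL(\g))=0$ and $\xi_z(\LL(\g))=\g(U_z)$ for $k<z\le M$.
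\end{lemma}

\begin{proof}
The last two terms of \eqref{eq:L} are separable. The second term depends only on $(x_3,x_4)$, while every mutual information above has its first argument inside $\PP$. So these three terms contribute nothing, and we may evaluate the functionals on $\Phi_\g$.

Consider the mutual informations other than $I(\PP;W_z|C)$ and $\xi_z$. Every set occurring in their expansions has $c\le2$, and $J$ takes the unions that occur to unions. Hence each of them is evaluated by the rule
\[
I(T;T'|T'')=\g^+\big((J(T)\cap J(T'))\setminus J(T'')\big).
\]
The sets $J(A_i)$, $J(B_i)$ and $J(W_i)$ meet pairwise in $\{i\}$, and $J(A_i)\cap J(B_{i+1})=\emptyset$. So $\gamma_i=\g(\{i\})$ and $\tau=\theta=0$. Also $I(A_k;C)=0$.

For $i\in U_z$, the three sets $\{1,\cdots,i\}\setminus U_z$, $\{i,\cdots,k\}\setminus U_z$ and $U_z$ partition $\K$. Hence every bracket in $\kappa_z$ vanishes.

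For the two remaining terms, let $z>k$. Then
\[
\Phi_\g(\PP\cup C)=\Phi_\g(\PP\cup W_z)=\g(\K),\qquad \Phi_\g(C)=\Phi_\g(Z)=0,
\]
\[
\Phi_\g(W_z)=\g^+(U_z),\qquad \Phi_\g(W_z\cup Z)=\g(U_z).
\]
Therefore $I(\PP;W_z|C)=\g^+(U_z)$, which gives $\lambda_z=0$, and $\xi_z=\g(U_z)$.
\end{proof}

\subsection{Recovering the encoded variables}

The next lemma is the heart of the proof. It applies to every entropy function, however far it is from the image of $\LL$.

\begin{lemma}
\label{lem:backward}
For every $\h\in\Psi^*_p$ there is $\g\in\ae{k}$ such that
\[
|\g(U_z)-\xi_z(\h)|\le\varepsilon(\h)\qquad\text{for } k<z\le M .
\]
\end{lemma}

\begin{proof}
Let $\h$ be the entropy function of $X_\N$, and take $m$ i.i.d.\ copies of $X_\N$. A subset of $\N$ will also denote the $m$ copies of the corresponding variables. We divide all entropies by $m$ and omit terms that tend to zero as $m\to\infty$. Only finitely many such terms occur.

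Apply Lemma \ref{lem:common} to $(A_i,B_i,W_i)$ for each $i\in\K$. This gives functions $S_1,\cdots,S_k$ of $\PP$, all on the same probability space, with $H(S_i)=\gamma_i$. Let $\tau_i$ be the $i$-th summand of $\tau$. Then each of $H(S_i|A_i)$, $H(S_i|B_i)$ and $H(S_i|W_i)$ is at most $\tau_i$. By the nesting of the sets,
\begin{equation}
\label{eq:known}
H(S_{\le i}|A_i)\le\tau,\qquad H(S_{\ge i}|B_i)\le\tau,\qquad H(S_\K|\QQ)\le\tau .
\end{equation}

\emph{1) The $S_i$ are nearly independent.} We have
\[
I(S_{\le i};S_{i+1})\le I(A_i;B_{i+1})+H(S_{\le i}|A_i)+H(S_{i+1}|B_{i+1})\le I(A_i;B_{i+1})+\tau .
\]
Summing over $i<k$ gives $H(S_\K)\ge\gamma_\K-\theta$. By subadditivity, $H(S_U)\ge\gamma_U-\theta$ for all $U\subset\K$.

By \eqref{eq:known} with $i=k$, every variable $T$ satisfies $I(S_\K;T)\le I(A_k;T)+\tau$. Therefore
\begin{equation}
\label{eq:lower}
H(S_U|T)\ge\gamma_U-\theta-\tau-I(A_k;T).
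\end{equation}

\emph{2) The set $W_z$ nearly determines $S_{U_z}$.} Fix $z>k$, and write $W=W_z$ and $U=U_z$. By \eqref{eq:star} and \eqref{eq:known},
\[
H(S_{\le i}|W)\le I(A_i;\QQ|W)+2\tau,\qquad H(S_{\ge i}|W)\le I(B_i;\QQ|W)+2\tau .
\]
By submodularity,
\[
H(S_i|W)\le H(S_{\le i}|W)+H(S_{\ge i}|W)-H(S_\K|W).
\]
Bound the last term by \eqref{eq:lower}. The resulting upper bound on $H(S_i|W)$ is the $i$-th bracket in the definition of $\kappa_z$. Summing over $i\in U$ gives
\begin{equation}
\label{eq:kappa}
0\le H(S_U|W)\le\kappa_z .
\end{equation}

\emph{3) Given $C$ and $S_U$, the set $W$ says almost nothing about $\PP$.} Since $S_U$ is a function of $\PP$,
\begin{align*}
I(\PP;W|C,S_U)&=I(\PP;W,S_U|C)-H(S_U|C)\\
&\le I(\PP;W|C)+H(S_U|W)-H(S_U|C)\\
&\le\lambda_z ,
\end{align*}
where the last step uses \eqref{eq:kappa}, and \eqref{eq:lower} with $T=C$. The set $Z$ is obtained from $C$ by adding a subset of $\PP$. So the chain rule gives
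\begin{equation}
\label{eq:lambda}
0\le I(\PP;W|Z,S_U)\le I(\PP;W|C,S_U)\le\lambda_z .
\end{equation}

\emph{4) The readout.} By \eqref{eq:star} and \eqref{eq:kappa},
\[
H(S_U|Z)\le H(S_U|\PP)+H(S_U|W)+I(\PP;W|Z)\le\kappa_z+\xi_z .
\]
By \eqref{eq:lambda},
\[
\xi_z\le I(\PP;W,S_U|Z)=H(S_U|Z)+I(\PP;W|Z,S_U)\le H(S_U|Z)+\lambda_z .
\]
All the $\kappa_z$ and $\lambda_z$ are nonnegative by \eqref{eq:kappa} and \eqref{eq:lambda}. Hence $|H(S_{U_z}|Z)-\xi_z|\le\varepsilon$ for every $z>k$.

For each $m$, the normalized function $U\mapsto H(S_U|Z)$ is almost entropic and bounded by $\h(\N)$. Any limit point of these functions as $m\to\infty$ serves as $\g$.
\end{proof}

\subsection{The retraction}

\emph{Proof of Theorem \ref{thm:four}:} Let $U_{k+1},\cdots,U_M$ list all nonempty subsets of $\K$, so that $M=k+2^k-1$. For nonempty $T\subset\K$ put $\mathbf r_T(U)=\mathbf 1[U\cap T\ne\emptyset]$. This is the entropy function, in bits, of one fair bit given to the members of $T$. Let $\mathbf c=\sum_T\mathbf r_T$, and define
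\[
\RR(\h)(U_z)=\xi_z(\h)+2^k\varepsilon(\h)\,\mathbf c(U_z)\qquad(k<z\le M).
\]
This map is linear, has integer coefficients, and vanishes on $D_p$. By Lemma \ref{lem:values}, $\RR\circ\LL$ is the identity. Lemma \ref{lem:forward} gives $\LL(\ae{k})\subset\sym$.

Let $\h\in\Psi^*_p$, take $\g$ from Lemma \ref{lem:backward}, and define $\mathbf e\in\mathcal H^0_k$ by $\mathbf e(U_z)=\xi_z(\h)-\g(U_z)$. By M\"obius inversion,
\[
\mathbf e=\sum_Te_T\mathbf r_T,\qquad e_T=-\sum_{V\subset T}(-1)^{|T\setminus V|}\,\mathbf e(\K\setminus V).
\]
So $|e_T|\le2^k\varepsilon(\h)$, and
\[
\RR(\h)=\g+\sum_T\big(e_T+2^k\varepsilon(\h)\big)\mathbf r_T\in\ae{k}.
\]
By continuity, $\RR(\sym)\subset\ae{k}$.

Finally, if $\LL(\g)\in\sym+D_p$ for some $\g\in\mathcal H^0_k$, then $\g=\RR(\LL(\g))\in\ae{k}$. This gives the stated equivalences. \hfill$\Box$

\emph{Proof of Corollary \ref{cor:ineq}:} Write the given inequality as $\sum_{z=k+1}^{k+r}a_z\,\g(U_z)\ge0$, and consider
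\begin{equation}
\label{eq:newineq}
\sum_za_z\,\xi_z(\h)+\Big(\sum_z|a_z|\Big)\varepsilon(\h)\ge0 .
\end{equation}
If the given inequality is valid, then \eqref{eq:newineq} holds on $\Psi^*_p$ by Lemma \ref{lem:backward}. Conversely, if \eqref{eq:newineq} holds on $\Psi^*_p$, then it holds at $\LL(\g)$ for every entropy function $\g$, by Lemma \ref{lem:forward}. By Lemma \ref{lem:values}, at that point it is the given inequality. The coefficients of \eqref{eq:newineq} are computable in polynomial time from their definitions. \hfill$\Box$

\textbf{Remark.} Consider $t$ chains of random variables, in which each variable is a function of the next one in its chain. Record the joint entropies obtained by choosing at most one variable from each chain. For $t\le3$, Lemma \ref{lem:flags} shows that Shannon-type inequalities characterize the closure of the set of these arrays.

For $t=4$, the proof of Lemma \ref{lem:backward} used only initial sets and no symmetry. Also, the cumulative lists of items form four chains, whose entropies are given by \eqref{eq:L} without its last, separable, term. Hence every $\ae{k}$ is a linear retract of the closed entropy region of four sufficiently long chains.

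\section{Discussion}
\label{sec:disc}

\subsection{Applications to secret-sharing}

In a non-perfect secret-sharing scheme \cite{FHKP14}, an \emph{access function} $\Theta$ prescribes the information $I(X_0;X_A)=\Theta(A)$ that each set $A$ of parties has about the secret $X_0$. Chen and Yeung observed that Shannon-type inequalities determine the optimal share size when all parties are interchangeable \cite{CY16}. Our results give one extension of this and one limitation.

Suppose first that the parties form two totally ordered classes, and that each party holds the shares of those below it in its class. The shares then form two chains, and the secret is a third chain of length one. The access requirements are linear equations in the entropies. By Lemma \ref{lem:flags}, every rational solution of these equations and the Shannon-type inequalities is realized exactly, after scaling, by a linear scheme over any prescribed finite field. Hence the optimal trade-off among the share sizes is given by a linear program of polynomial size. This holds for every perfect access structure and every rational access function in this model.

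Suppose next that there are four classes of interchangeable parties, with no ordering. Always $H(X_i)\ge\Theta(\{i\})$. Call $\Theta$ \emph{almost ideal} if some almost entropic function on $\{0\}\cup\N$ realizes $\Theta$ and attains all these bounds.

Equality says that every share is a function of the secret, and then $H(X_A)=\Theta(A)$ for all $A$. Conversely, if $\Theta$ is almost entropic, we can take the collection of all shares as the secret. So $\Theta$ is almost ideal exactly when $\Theta\in\sym$. By Corollary \ref{cor:undec}, it is undecidable whether an integer-valued access function with four classes is almost ideal.

\subsection{Further research}

For two and three blocks, Theorem \ref{thm:three} locates the remaining difficulty. Every non-Shannon-type inequality must be sensitive to separable terms, and by Corollary \ref{cor:lacunary} its effect fades as the subset sizes it involves move apart. Such inequalities do exist \cite{CY16}. We do not know whether they are rich enough to make membership in $\sym$ undecidable for two or three blocks. If Theorem \ref{thm:four} has an analogue there, its retraction cannot vanish on $D_p$.

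Our construction uses four blocks whose sizes all grow with $k$. It would be interesting to know whether some of them can have bounded size. The partition $[1,n_1,n_2,n_3]$, which governs tripartite secret-sharing, is the first case to examine.

\end{document}
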